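\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Extremal structures and stability for Bollob\'as-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{(A_i,B_i)\}_{i=1}^m$ be pairs of sets with $|A_i|=a+t$ and $|B_i|=b+t$, such that $|A_i\cap B_j|\le t$ exactly when $i=j$. Bollob\'as (for $t=0$) and F\"uredi (for all $t$) proved that $m\le\binom{a+b}{a}$. We show that the extremal structure in F\"uredi's theorem is unique whenever $m\ge3$. This follows from a rigidity theorem for the weighted inequality for subspaces over any field: in an extremal system, all pairs have the same dimensions, the same intersection and the same sum. We deduce the extremal structures for hemi-bundled two families of sets, answering a question of Yu, Kong, Xi, Zhang and Ge. We also prove a stability version of Bollob\'as' theorem: if $t=0$, $a\le b$ and $m=\binom{a+b}{a}-d$, then all but at most $4bd$ of the pairs partition the same $(a+b)$-set. The factor $4b$ is optimal up to $O(\sqrt a)$.
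\end{abstract}

\section{Introduction}

A collection $\{(A_i,B_i)\}_{i=1}^m$ of pairs of finite sets is a \emph{Bollob\'as $t$-system}, or just a \emph{$t$-system}, if
\begin{itemize}
\item $|A_i\cap B_i|\le t$ for all $i$, and
\item $|A_i\cap B_j|>t$ for all $i\ne j$.
\end{itemize}
Replacing cardinality by dimension defines a $t$-system of subspaces of a finite dimensional vector space. The study of these objects began with the Two Families Theorem of 1965.

\begin{theorem}[Bollob\'as \cite{Bol}]\label{bollobas}
Every $0$-system of sets with $|A_i|=a_i$ and $|B_i|=b_i$ satisfies
\[
\sum_{i=1}^m\binom{a_i+b_i}{a_i}^{-1}\le1 .
\]
If $a_i=a$ and $b_i=b$ for all $i$, then equality holds only for the system $\{(S,X\setminus S):S\in\binom Xa\}$ with $|X|=a+b$.
\end{theorem}

Lov\'asz \cite{Lov} extended the uniform bound to subspaces by means of exterior algebra. In 1984, F\"uredi combined this with a general position argument and obtained a threshold version.

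\begin{theorem}[F\"uredi \cite{Fur}]\label{furedi}
A $t$-system of real subspaces with $\dim A_i=a+t$ and $\dim B_i=b+t$ has at most $\binom{a+b}{a}$ pairs. The same bound holds for sets.
\end{theorem}

F\"uredi also conjectured a weighted form of his bound. Scott and Wilmer \cite{SW} proved a weighted inequality for subspaces with monotone dimensions, and the full conjecture was recently proved by Huang and Wang.

\begin{theorem}[Huang and Wang \cite{HW}]\label{hw}
Over any field, a $t$-system of subspaces with $\dim A_i=a_i+t$ and $\dim B_i=b_i+t$, where $a_i,b_i\ge0$, satisfies
\begin{equation}\label{weighted}
\sum_{i=1}^m\binom{a_i+b_i}{a_i}^{-1}\le1 .
\end{equation}
\end{theorem}

Call a $t$-system \emph{hemi-bundled} if every $A_i\cap A_j$ also has dimension (or size) greater than $t$. Yu, Kong, Xi, Zhang and Ge proved the following bound for such systems, which confirmed a conjecture of Gerbner \emph{et al.}~\cite{Ger}.

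\begin{theorem}[Yu \emph{et al.}~\cite{Yu}]\label{yu}
Consider a hemi-bundled $t$-system of real subspaces with $\dim A_i=a_i+t$ and $\dim B_i=b_i+t$, where $a_i\le b_i$ and $a_i+b_i$ does not depend on $i$. Then
\[
\sum_{i=1}^m\binom{a_i+b_i-1}{a_i-1}^{-1}\le1 .
\]
If $a_i<b_i$ for all $i$, then equality forces $a_1=\dots=a_m$.
\end{theorem}

Much less is known about the systems that attain, or nearly attain, these bounds. One obstacle is that the classical algebraic proofs cut and project the system into a space of dimension $a+b$, which hides how the pairs were placed relative to each other. Yu \emph{et al.} found the extremal structure in Theorem~\ref{yu} for sets with $t=0$ and $a<b$. They asked for the extremal structures in general, and pointed out that uniqueness was open even for Theorem~\ref{furedi} \cite[Section 4]{Yu}.

In this paper, we settle this uniqueness problem and prove a stability version of Theorem~\ref{bollobas}. A \emph{complete $(a,b)$-system} is a $0$-system of $\binom{a+b}{a}$ pairs of subspaces, of dimensions $a$ and $b$, in a space of dimension $a+b$. Our first result says that all equality cases of (\ref{weighted}) with at least three pairs come from complete systems.

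\begin{theorem}\label{main}
Let $\{(A_i,B_i)\}_{i=1}^m$ be a $t$-system of subspaces over any field, with $m\ge3$. Equality holds in \eqref{weighted} if and only if there are positive integers $a,b$ and subspaces $T\subseteq L$ such that
\begin{itemize}
\item $\dim T=t$ and $\dim L=a+b+t$,
\item $A_i\cap B_i=T$ and $A_i+B_i=L$ for all $i$, and
\item $\{(A_i/T,B_i/T)\}_{i=1}^m$ is a complete $(a,b)$-system in $L/T$.
\end{itemize}
\end{theorem}

For sets, this gives a unique extremal structure both in F\"uredi's theorem and in its weighted form.

\begin{theorem}\label{sets}
A $t$-system of $m\ge3$ pairs of sets, with $|A_i|=a_i+t$ and $|B_i|=b_i+t$, attains equality in \eqref{weighted} if and only if it is
\[
\Big\{\big(T\cup S,\ T\cup(X\setminus S)\big):S\in\tbinom Xa\Big\}
\]
for some $a$ and some disjoint sets $T$ and $X$ with $|T|=t$.
\end{theorem}

We next turn to hemi-bundled systems with $a_i<b_i$. By Theorem~\ref{yu} it suffices to treat the uniform case, and $a=1$ allows only one pair.

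\begin{theorem}\label{hemi}
Let $2\le a<b$. A hemi-bundled $t$-system of subspaces over any field, with $\dim A_i=a+t$ and $\dim B_i=b+t$, has $\binom{a+b-1}{a-1}$ pairs if and only if there are subspaces $K\subseteq L$ such that
\begin{itemize}
\item $\dim K=t+1$ and $\dim L=a+b+t$,
\item $K\subseteq A_i$, $\dim(B_i\cap K)=t$ and $A_i+B_i=L$ for all $i$, and
\item $\{(A_i/K,(B_i+K)/K)\}_{i=1}^m$ is a complete $(a-1,b)$-system in $L/K$.
\end{itemize}
For sets, the extremal systems are exactly
\[
\Big\{\big(K\cup S,\ (K\setminus\{x_S\})\cup(X\setminus S)\big):S\in\tbinom X{a-1}\Big\},
\]
where $K$ and $X$ are disjoint, $|K|=t+1$, $|X|=a+b-1$, and the elements $x_S\in K$ are arbitrary.
\end{theorem}

\begin{Remark}
The assumption $m\ge3$ is needed: any two distinct $(t+1)$-sets $A,B$ give an extremal system $\{(A,B),(B,A)\}$. Theorems~\ref{furedi} and~\ref{yu} also have skew versions, with the cross condition imposed only for $i<j$. There $B_1$ has to meet no other $A_i$, so uniqueness fails trivially. Finally, complete systems need not come from a basis (Proposition~\ref{exotic}), so the coordinate structure is not the only extremal one for subspaces.
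\end{Remark}

Our second main result concerns systems that are only close to extremal. The nearest earlier result that we know is due to Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}. They showed that a $0$-system of $m$ pairs of $a$-sets with ground set $V$ satisfies $m+|V|\le(1+o(1))\binom{2a}a$, which they describe as weak stability. We obtain the structure of the system itself.

\begin{theorem}\label{stab}
Let $1\le a\le b$, and let $\{(A_i,B_i)\}_{i=1}^m$ be a $0$-system of sets with $|A_i|=a$, $|B_i|=b$ and $m=\binom{a+b}a-d$. Then there is a set $X$ of size $a+b$ such that $A_i\cup B_i=X$ for all but at most $4bd$ indices $i$.
\end{theorem}

The case $d=0$ is the uniqueness statement of Theorem~\ref{bollobas}. Proposition~\ref{sharp} shows that $4b$ cannot be replaced by $o(b/\sqrt a)$. In particular, the bound has the right order for every fixed $a$.

Section 2 collects the algebraic tools. Section 3 contains the proofs of Theorems~\ref{main}, \ref{sets}, \ref{hemi} and~\ref{stab}, and Section 4 discusses what remains open.

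\section{Preliminaries}

Extension of scalars preserves dimensions and commutes with sums and intersections. We therefore assume that the ground field $\F$ is infinite.

\subsection{Exterior algebra and initial hypergraphs}

Let $\dim V=n$. We use the following standard facts about $\ext V$. If $y_1,\dots,y_r\in V$ are independent, then $y_k\wedge\xi=0$ for all $k$ if and only if $\xi\in y_1\wedge\dots\wedge y_r\wedge\ext V$. If $v\ne0$ and a bar denotes the image in $\ext(V/\langle v\rangle)$, then $\bar\xi=0$ if and only if $v\wedge\xi=0$.

Given a $0$-system of subspaces, we write $\alpha_i$ and $\beta_i$ for the wedge products of bases of $A_i$ and $B_i$. Then
\begin{equation}\label{diag}
\alpha_i\wedge\beta_j\ne0\quad\text{if and only if}\quad i=j .
\end{equation}
Hence the $\alpha_i$ are linearly independent, and so are the $\beta_i$.

We also use initial hypergraphs, as in \cite{SW}. Fix a basis $f_1,\dots,f_n$ of $V$, and let $f_S$, $S\subseteq[n]$, be the corresponding basis of $\ext V$. Give $S$ the weight $\sum_{k\in S}2^k$. The \emph{initial set} of $\xi\ne0$ is the heaviest $S$ such that $f_S$ occurs in $\xi$. For a subspace $W\subseteq\ext^rV$, let $\cH(W)$ be the family of initial sets of its non-zero elements. Gaussian elimination gives $|\cH(W)|=\dim W$. Since weights are additive and distinct, we have the following.
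\begin{itemize}
\item[$(*)$] If $\xi$ and $\eta$ have disjoint initial sets $S$ and $S'$, then $\xi\wedge\eta$ is non-zero and has initial set $S\cup S'$.
\end{itemize}

The next lemma is the equality case of the exterior local LYM inequality. We write $U_k$ for the degree $k$ part of a graded ideal $U$.

\begin{lemma}[\cite{SW}]\label{lym}
Let $U$ be a graded ideal of $\ext V$ and let $1\le k\le n$. If $k\dim U_k=(n-k+1)\dim U_{k-1}$, then either $U_{k-1}=U_k=0$, or $U_{k-1}=\ext^{k-1}V$ and $U_k=\ext^kV$.
\end{lemma}

\begin{proof}
Consider the inclusion graph between $\binom{[n]}{k-1}$ and $\binom{[n]}k$. By $(*)$, all neighbours of $\cH(U_{k-1})$ lie in $\cH(U_k)$. By hypothesis, the two families are incident with equally many edges. So no edge leaves their union, and the lemma follows because the graph is connected.
\end{proof}

A subspace $W\subseteq\ext^aV$ is \emph{self-annihilating} if $\xi\wedge\eta=0$ for all $\xi,\eta\in W$. The largest ones were determined by Bulavka, Gandini and Woodroofe \cite{BGW}. We include a short proof that works over every field.

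\begin{lemma}\label{star}
Let $a\ge2$ and $n>2a$. If $W\subseteq\ext^aV$ is self-annihilating and $\dim W=\binom{n-1}{a-1}$, then $x\wedge W=0$ for some non-zero $x\in V$.
\end{lemma}

\begin{proof}
By $(*)$, the family $\cH(W)$ is intersecting. By the equality case of the Erd\H os--Ko--Rado theorem \cite{EKR}, it consists of all $a$-sets containing some element $c$. Let $V'$ be spanned by the $f_k$ with $k\ne c$. The projection of $W$ to the coordinates $f_S$ with $c\in S$ is injective, hence bijective. So
\[
W=\{f_c\wedge\xi+\Theta\xi:\ \xi\in\ext^{a-1}V'\}
\]
for a linear map $\Theta:\ext^{a-1}V'\to\ext^aV'$. Multiplying two elements of $W$ and collecting the terms with $f_c$ gives
\begin{equation}\label{theta}
\xi\wedge\Theta\eta+(-1)^a\,\Theta\xi\wedge\eta=0 .
\end{equation}
Take $\xi=f_S$ and multiply by $f_k$ with $k\in S$. Then $f_k\wedge\Theta f_S\wedge\eta=0$ for all $\eta\in\ext^{a-1}V'$. Since $\dim V'\ge2a$, this forces $f_k\wedge\Theta f_S=0$. Therefore $\Theta f_S=y_S\wedge f_S$ for some $y_S=\sum_{k\notin S\cup\{c\}}\lambda_{S,k}f_k$.

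For disjoint $S$ and $S'$, (\ref{theta}) now reads $(y_S-y_{S'})\wedge f_S\wedge f_{S'}=0$. Thus $\lambda_{S,k}=\lambda_{S',k}$ whenever $k\notin S\cup S'\cup\{c\}$. The Kneser graph on the $(a-1)$-subsets of $[n]\setminus\{c,k\}$ is connected, as $n-2>2(a-1)$. So $\lambda_{S,k}=\lambda_k$ does not depend on $S$, and $W=x\wedge\ext^{a-1}V'$ with $x=f_c+\sum_{k\ne c}\lambda_kf_k$.
\end{proof}

\subsection{General position}

We use the general position argument of \cite{Fur} in the following form. It holds because each rank condition is the non-vanishing of some minor, and $\F$ is infinite.

\begin{lemma}\label{gp}
Let $Y_1,\dots,Y_r$ be subspaces of $V$ and let $k\ge0$. The linear maps $h:V\to\F^k$ that have rank $\min\{k,\dim Y_j\}$ on every $Y_j$ form a non-empty Zariski-open set. For such a map, $\dim(Y_j\cap\ker h)=\max\{\dim Y_j-k,0\}$.
\end{lemma}

We call these maps \emph{generic} for $Y_1,\dots,Y_r$. Suppose that $\{(A_i,B_i)\}$ is a $t$-system with dimensions $a_i+t$ and $b_i+t$, and that $H$ is the kernel of a map $V\to\F^t$ that is generic for all $A_i$, $B_i$ and $A_i\cap B_j$. Then $\{(A_i\cap H,B_i\cap H)\}$ is a $0$-system with dimensions $a_i$ and $b_i$. We call it a \emph{generic section}.

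\section{Proofs of main results}

We first prove Theorem~\ref{main} for $t=0$ and then deduce the other results on extremal structures. The proof of Theorem~\ref{stab} is independent of these.

\subsection{Extremal Structures for $t=0$}

The key step is the uniform case. Instead of projecting to dimension $a+b$, we stop at dimension $a+b+1$. The subspaces $A_i+B_i$ then become hyperplanes, and their equations appear as the eigenvalues of a family of operators on an exterior power.

\begin{proposition}\label{span}
Let $a,b\ge1$. In a $0$-system of $\binom{a+b}a$ pairs of subspaces of dimensions $a$ and $b$, all the subspaces $L_i=A_i+B_i$ are equal.
\end{proposition}

\begin{proof}
Put $n=a+b$ and suppose that $L_1\ne L_2$. A generic map to $\F^{n+1}$ is injective on every $L_i$ and surjective on $L_1+L_2$. Passing to the images, we may assume that the ambient space $V$ has dimension $n+1$.

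Fix $v\in V$ outside all the $L_i$, and a non-zero $\omega\in\ext^{n+1}V$. Scale the $\beta_i$ so that $v\wedge\alpha_i\wedge\beta_i=\omega$, and define linear functionals $\phi_i$ on $V$ by
\[
y\wedge\alpha_i\wedge\beta_i=\phi_i(y)\,\omega .
\]
The kernel of $\phi_i$ is $L_i$, so $\phi_1\ne\phi_2$. Let $\bar V=V/\langle v\rangle$. The images $\bar\alpha_i$ and $\bar\beta_j$ still satisfy (\ref{diag}). There are $\binom na$ of each, so they form bases of $\ext^a\bar V$ and $\ext^b\bar V$. For $y\in V$, define an operator $D_y$ on $\ext^a\bar V$ by $D_y\bar\alpha_i=\phi_i(y)\bar\alpha_i$.

We claim that if $\bar y\ne0$, then $D_y$ preserves the subspace
\[
I_y=\{\zeta\in\ext^a\bar V:\ \bar y\wedge\zeta=0\}.
\]
Write an arbitrary element of $I_y$ as $\bar\xi$ with $\xi=\sum c_i\alpha_i$, and an arbitrary element of $\bar y\wedge\ext^{b-1}\bar V$ as $\bar\eta$ with $\eta=\sum c_i'\beta_i$. Then $\xi=v\wedge\xi_1+y\wedge\xi_2$ and $\eta=v\wedge\eta_1+y\wedge\eta_2$ for suitable $\xi_1,\xi_2,\eta_1,\eta_2$. Every term of $y\wedge\xi\wedge\eta$ therefore contains $y$ twice or $v$ twice. By (\ref{diag}),
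\[
0=y\wedge\xi\wedge\eta=\sum_ic_ic_i'\phi_i(y)\,\omega
=v\wedge\Big(\sum_ic_i\phi_i(y)\alpha_i\Big)\wedge\eta .
\]
This says that $D_y\bar\xi\wedge\bar\eta=0$. Hence $\bar y\wedge D_y\bar\xi$ annihilates $\ext^{b-1}\bar V$. The pairing of $\ext^{a+1}\bar V$ with $\ext^{b-1}\bar V$ is perfect, so $\bar y\wedge D_y\bar\xi=0$, as claimed.

Let $J=\{i:\phi_i=\phi_1\}$. Choose $y_1,\dots,y_a\in V$ such that
\begin{itemize}
\item $\phi_i(y_k)\ne\phi_1(y_k)$ for all $k$ and all $i\notin J$, and
\item all coordinates of $\zeta=\bar y_1\wedge\dots\wedge\bar y_a$ in the basis $\{\bar\alpha_i\}$ are non-zero.
\end{itemize}
This is possible, since each of these finitely many conditions is the non-vanishing of a non-zero polynomial. Let $P$ be the projection that keeps the coordinates in $J$ and deletes the others. For each $k$, it is the projection onto an eigenspace of $D_{y_k}$ along the other eigenspaces, and so it is a polynomial in $D_{y_k}$. By the claim,
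\[
P\zeta\in I_{y_1}\cap\dots\cap I_{y_a}=\langle\zeta\rangle .
\]
But the first coordinate of $P\zeta$ is non-zero and the second is zero, a contradiction.
\end{proof}

Next we show that equality in (\ref{weighted}) forces uniformity. The inequality is due to Huang and Wang \cite{HW}, who also work with graded ideals. We derive it here by an induction in which equality can be traced.

Let $\dim V=n$, and let $\cP$ be a possibly empty $0$-system in $V$ with dimensions $a_i,b_i\ge1$. Put $s_i=a_i+b_i$. Say that a graded ideal $U\subseteq\ext V$ is \emph{adapted} to $\cP$ if, for every $i$,
\[
\alpha_i\in U\quad\text{and}\quad x\wedge\xi\wedge\beta_i=0\ \text{ for all }x\in A_i+B_i,\ \xi\in U .
\]
By (\ref{diag}), the ideal generated by the $\alpha_i$ is adapted. For an integer $k$, put
\[
e_k(U,\cP)=k\dim U_k-(n-k+1)\dim U_{k-1}-\sum_ia_i\binom{n-s_i}{k-a_i},
\]
where graded parts and binomial coefficients outside their natural range are zero.

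\begin{lemma}\label{excess}
Let $U$ be adapted to $\cP$.
\begin{itemize}
\item[(i)] We have $e_k(U,\cP)\ge0$ for all $k$.
\item[(ii)] Suppose that $s=\min_is_i<n$, and that exactly $c\ge1$ pairs have $(a_i,s_i)=(a,s)$. If $e_{a+1}(U,\cP)=0$, then $c=\binom sa$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $k$. We use two operations.

\emph{Trimming in degree $k$.} Let $\cP'$ consist of the pairs with $s_i<n$. Let $R=\{i:s_i=n,\ a_i=k\}$, and put
\[
U'=\{\xi\in U:\ \xi\wedge\beta_i=0\text{ for all }i\in R\}.
\]
This is a graded ideal adapted to $\cP'$. For $i\in R$ and $\xi\in U$, the product $\xi\wedge\beta_i$ is annihilated by all of $V$, so it lies in $\ext^nV$. Hence $U'_l=U_l$ for $l\ne k$. By (\ref{diag}), $U'_k$ has codimension $|R|$ in $U_k$. The pairs with $s_i=n$ contribute $k|R|$ to the sum in the definition of $e_k$, so $e_k(U,\cP)=e_k(U',\cP')$.

\emph{Projection.} Let $n\ge1$. Choose $v\ne0$ outside $A_i+B_i$ for all pairs of $\cP'$, and let $\bar V=V/\langle v\rangle$. The image $\bar\cP$ of $\cP'$ is a $0$-system with the same dimensions. Put
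\[
U^0=\{\bar\xi:\xi\in U'\},\qquad U^1=\{\bar\xi:v\wedge\xi\in U'\}.
\]
These are graded ideals of $\ext\bar V$, with $U^0\subseteq U^1$ and $\dim U'_l=\dim U^0_l+\dim U^1_{l-1}$. Both are adapted to $\bar\cP$, because $x\wedge v\wedge\xi\wedge\beta_i=0$ implies $\bar x\wedge\bar\xi\wedge\bar\beta_i=0$. Pascal's rule now gives
\begin{equation}\label{rec}
e_k(U,\cP)=e_k(U^0,\bar\cP)+e_{k-1}(U^1,\bar\cP)+\big(\dim U^1_{k-1}-\dim U^0_{k-1}\big).
\end{equation}
All the $e_k$ vanish when $n=0$, so (i) follows by induction on $n$.

For (ii), take $k=a+1$. By (i) and (\ref{rec}), we have $e_{a+1}(U^0,\bar\cP)=e_a(U^1,\bar\cP)=0$. If $n-1>s$, we apply induction to $U^0$. So let $n-1=s$. Every pair of $\bar\cP$ then spans $\bar V$, and trimming leaves the empty system.

Trim $U^0$ in degree $a+1\le s$. The result satisfies the hypothesis of Lemma~\ref{lym} with $k=a+1$, and its degree $a$ part is $U^0_a\ne0$. Hence $U^0_a=\ext^a\bar V$, and therefore $U^1_a=\ext^a\bar V$. Now trim $U^1$ in degree $a$. The result satisfies the hypothesis of Lemma~\ref{lym} with $k=a$, and its degree $a$ part has codimension $c\ge1$ in $\ext^a\bar V$. That part must be zero, so $c=\binom sa$.
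\end{proof}

\begin{proposition}\label{uniform}
If a $0$-system of subspaces with all $a_i,b_i\ge1$ attains equality in \eqref{weighted}, then all the $a_i$ are equal and all the $b_i$ are equal.
\end{proposition}

\begin{proof}
Enlarge $V$ so that $n>s=\min_i s_i$, and let $U$ be generated by the $\alpha_i$. In a random ordering of $n$ points, the probability that a given $a_i$-set precedes a given disjoint $b_i$-set and has its last element in position $k$ is $\frac{a_i}k\binom{n-s_i}{k-a_i}/\binom nk$. Summed over $k$, this gives $\binom{s_i}{a_i}^{-1}$. Since $U_0=0$ and $U_n=\ext^nV$, telescoping yields
\[
\sum_{k=1}^n\frac{e_k(U,\cP)}{k\binom nk}=1-\sum_i\binom{s_i}{a_i}^{-1}=0 .
\]
By Lemma~\ref{excess}(i), every term on the left vanishes. Take a pair with $s_i=s$ and put $a=a_i$. By Lemma~\ref{excess}(ii), there are $\binom sa$ pairs of dimensions $a$ and $s-a$. Their total weight is $1$, so there are no other pairs.
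\end{proof}

\subsection{Threshold and Hemi-bundled Systems}

\begin{proof}[Proof of Theorem~\ref{main}]
The stated structure clearly gives equality. Conversely, assume equality. Since $m\ge2$, all $a_i$ and $b_i$ are positive. Proposition~\ref{uniform}, applied to a generic section, shows that $a_i=a$ and $b_i=b$ for all $i$. Hence $m=\binom{a+b}a$.

\emph{Step 1: the sums coincide.} Take a generic section by $H=\ker h$, where $h$ is also generic for all $A_j\cap(A_i+B_i)$ and $B_j\cap(A_i+B_i)$. By Proposition~\ref{span},
\begin{equation}\label{section}
(A_j\cap H)+(B_j\cap H)=(A_i\cap H)+(B_i\cap H)\quad\text{for all }i,j .
\end{equation}
So $A_j\cap(A_i+B_i)$ meets $H$ in dimension $a\ge1$. By genericity it has dimension $a+t$, which means that $A_j\subseteq A_i+B_i$. Likewise $B_j\subseteq A_i+B_i$. Thus $L=A_i+B_i$ does not depend on $i$.

\emph{Step 2: the intersections coincide.} By Step 1, the number $r=\dim(A_i\cap B_i)=a+b+2t-\dim L$ does not depend on $i$. Put $t'=t-r\ge0$. The annihilators in the dual space $L^*$ satisfy $\dim A_i^\perp=b+t'$, $\dim B_i^\perp=a+t'$ and
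\[
\dim(A_i^\perp\cap B_j^\perp)=\dim L-\dim(A_i+B_j)=\dim(A_i\cap B_j)-r .
\]
So they form a $t'$-system with $\binom{a+b}b$ pairs. By Step 1 for this system, $A_i^\perp+B_i^\perp=(A_i\cap B_i)^\perp$ does not depend on $i$. Hence neither does $T=A_i\cap B_i$.

\emph{Step 3: $\dim T=t$.} Suppose that $t'\ge1$. After factoring out $T$, we have an extremal $t'$-system with $A_i\oplus B_i=L$ for all $i$. Let $\pi$ be the projection onto $A_1$ along $B_1$, and fix $j\ne1$. For a linear map $h:L\to\F^{t'}$, consider
\[
\Psi_h:A_j\to\F^{2t'},\qquad x\mapsto(h(x),h(\pi x)).
\]
For generic $h$, (\ref{section}) gives $\pi(A_j\cap\ker h)\subseteq\ker h$, so $\Psi_h$ has rank at most $t'$. This is a closed condition, so it holds for every $h$.

Suppose that some $x\in A_j$ lies in neither $A_1$ nor $B_1$. Then $x$ and $\pi x$ are independent. Since $\dim A_j-1\ge t'$, Lemma~\ref{gp} in $L/\langle x\rangle$ provides a map $h$ with $h(x)=0$, $h(\pi x)\ne0$ and $h(A_j)=\F^{t'}$. For this map, $\ker\Psi_h$ is a proper subspace of $A_j\cap\ker h$. So $\Psi_h$ has rank greater than $t'$, which is impossible.

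Thus $A_j\subseteq A_1\cup B_1$, and $A_j$ lies in one of these two subspaces. As $A_j\cap B_1\ne0$, we get $A_j\subseteq B_1$. Similarly $B_j\subseteq A_1$. Since $A_j+B_j=L$, it follows that $(A_j,B_j)=(B_1,A_1)$ for every $j\ne1$. Then $A_2\cap B_3=0$, a contradiction.

So $\dim T=t$, and the quotients by $T$ form a complete $(a,b)$-system in $L/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
Replace each set by the corresponding coordinate subspace. In the case of equality, Theorem~\ref{main} shows that all pairs have the same intersection $T$, of size $t$, and the same union $T\cup X$, where $X$ is an $(a+b)$-set disjoint from $T$. The sets $A_i\setminus T$ are $\binom{a+b}a$ distinct $a$-subsets of $X$, so every $a$-subset occurs. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hemi}]
The stated structure has the required number of pairs. Conversely, let $m=\binom{a+b-1}{a-1}$ and put $K=\bigcap_iA_i$.

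We first show that $\dim K>t$. Take a generic section $\{(A_i',B_i')\}$ by $H=\ker h$, where $h$ is also generic for $K$ and all $A_i\cap A_j$. Let $g:H\to\F^{a+b}$ be injective on all $A_i'+B_i'$ and all $A_1'+A_i'$. The pairs $(g(A_i'),g(B_i'))$ form a hemi-bundled $0$-system. The corresponding $\alpha_i$ therefore span a self-annihilating subspace of dimension $m$. By Lemma~\ref{star}, all the $g(A_i')$ contain a common non-zero vector. As $g$ is injective on $A_1'+A_i'$, its preimage in $A_1'$ lies in every $A_i'$. So $K\cap H\ne0$, and genericity gives $\dim K>t$.

No $B_i$ contains $K$, so we may choose $x\in K$ outside all the $B_i$. We have
\[
A_i\cap(B_j+\langle x\rangle)=(A_i\cap B_j)\oplus\langle x\rangle .
\]
Hence the images of the pairs modulo $x$ form a $t$-system with dimensions $a-1+t$ and $b+t$. It attains equality in (\ref{weighted}), and $m\ge4$. By Theorem~\ref{main}, the subspaces $K'=(A_i\cap B_i)\oplus\langle x\rangle$ and $L=A_i+B_i$ do not depend on $i$, their dimensions are $t+1$ and $a+b+t$, and the images of the pairs in $L/K'$ form a complete $(a-1,b)$-system. The wedge products of the subspaces $A_i/K'$ span $\ext^{a-1}(L/K')$, so these subspaces have no common non-zero vector. Thus $K'=K$, and $B_i\cap K=A_i\cap B_i$ has dimension $t$.

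For sets, $K$ and $L$ are coordinate subspaces, which gives the displayed form. Conversely, in a system of that form, the first set indexed by $S$ meets the second set indexed by $S'$ in $t+|S\setminus S'|$ elements. So every choice of the $x_S$ gives a hemi-bundled $t$-system.
\end{proof}

The next example shows that complete systems cannot be replaced by coordinate systems in these theorems.

\begin{proposition}\label{exotic}
For all $a,b\ge2$, there is a complete $(a,b)$-system in $\mathbb R^{a+b}$ whose members are not the coordinate subspaces of any single basis.
\end{proposition}

\begin{proof}
Let $n=a+b$ and $\mathbb R^n=H\oplus\langle e\rangle$. Take bases $\{g_k\}$ and $\{g'_k\}$ of $H$ such that no $g_k$ is proportional to any $g'_l$. For $S\subseteq[n-1]$, let $G_S$ and $G'_S$ be the corresponding coordinate subspaces of $H$. Take the pairs
\[
(G_S,\ G_{[n-1]\setminus S}+\langle e\rangle)\ \text{ for }|S|=a,\qquad
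(G'_S+\langle e\rangle,\ G'_{[n-1]\setminus S})\ \text{ for }|S|=a-1 .
\]
Each kind is a $0$-system. Between different kinds, one cross intersection contains $e$, and the other is non-zero because $\dim H<a+b$. So the system is complete. All $2(n-1)>n$ lines $\langle g_k\rangle$ and $\langle g_k'\rangle$ are intersections of its members, whereas a coordinate system produces only $n$ such lines.
\end{proof}

\subsection{Stability Results}

Fix a system as in Theorem~\ref{stab}, and put $n=a+b$ and $N=\binom na$. We start from the classical permutation proof of Theorem~\ref{bollobas} (see \cite{Kat}). Swaps in a random order are also used in \cite{IKLLS}, for a different purpose.

Order the ground set uniformly at random, and write $S<S'$ if every element of $S$ precedes every element of $S'$. The events $E_i=\{A_i<B_i\}$ are pairwise disjoint, and each has probability $1/N$. So the event $Z$ that none of them occurs has probability $d/N$.

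An \emph{exchange} is a triple $\sigma=(i,v,y)$ with $v\in A_i$ and $y\in B_i$. Put
\[
A^\sigma=(A_i\setminus\{v\})\cup\{y\},\qquad B^\sigma=(B_i\setminus\{y\})\cup\{v\},
\]
and call $\sigma$ \emph{missing} if $(A^\sigma,B^\sigma)$ is not a pair of the system. We shall charge the missing exchanges to $Z$. Let $F_\sigma$ be the event that
\[
A_i\setminus\{v\}<y<v<B_i\setminus\{y\}.
\]
It has probability $1/(abN)$. In a given order, call $\sigma$ \emph{active} if $F_\sigma$ occurs. Call it \emph{innermost} if it is active and no active exchange $(j,v',y')$ satisfies $y<y'<v'<v$.

\begin{lemma}\label{two}
In every order, at most two exchanges are innermost.
\end{lemma}

\begin{proof}
Let $(i,v,y)$ and $(j,v',y')$ be distinct active exchanges. Then $i\ne j$, because $v$ is the last element of $A_i$ and $y$ is the first element of $B_i$. Take $z\in A_i\cap B_j$. If $z=v$, then $v=y'$ or $v'<v$. If $z\ne v$, then $y'\le z<y$. Arguing in the same way with $A_j\cap B_i$, we obtain
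\[
(v=y'\ \text{ or }\ v'<v\ \text{ or }\ y'<y)\quad\text{and}\quad(v'=y\ \text{ or }\ v<v'\ \text{ or }\ y<y').
\]
If $v\ne y'$ and $v'\ne y$, this forces $y<y'<v'<v$ or $y'<y<v<v'$. So for two innermost exchanges, one of the intervals $[y,v]$ and $[y',v']$ ends where the other begins. Three intervals with distinct endpoints each cannot be pairwise related in this way.
\end{proof}

\begin{lemma}\label{loss}
If $\sigma$ is missing, then
\[
\Pr\big(Z\text{ occurs and }\sigma\text{ is innermost}\ \big|\ F_\sigma\big)\ge\frac a{2n}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=(i,v,y)$ and $X=A_i\cup B_i$. Let $J$ be the set of indices $j$ such that
\[
y\in A_j\cap X\subseteq A^\sigma\quad\text{and}\quad v\in B_j\cap X\subseteq B^\sigma .
\]
For $j\in J$, put $A_j^*=A_j\setminus X$ and $B_j^*=B_j\setminus X$, and let $p_j$ and $q_j$ be their sizes. Then $p_j<a$ and $q_j<b$. Also $(p_j,q_j)\ne(0,0)$, since $\sigma$ is missing. For $j,k\in J$, the set $A_j\cap B_k$ avoids $X$. Hence $\{(A_j^*,B_j^*)\}_{j\in J}$ is a $0$-system, and Theorem~\ref{bollobas} gives
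\begin{equation}\label{residual}
\sum_{j\in J}\binom{p_j+q_j}{p_j}^{-1}\le1 .
\end{equation}

First consider the orders in $F_\sigma\cap E_j$. If there is one, then $j\ne i$, and an element of $A_j\cap B_i$ precedes an element of $B_j\cap A_i$. On $F_\sigma$, these two elements must be $y$ and $v$. Then $A_j<v$ and $y<B_j$ show that $j\in J$. For $j\in J$, we have
\[
F_\sigma\cap E_j=F_\sigma\cap\{A^\sigma\cup A_j^*<B^\sigma\cup B_j^*\}.
\]
Given the event in braces, $F_\sigma$ has probability $1/(ab)$. Therefore
\begin{equation}\label{cond}
\Pr(E_j\mid F_\sigma)=N\binom{n+p_j+q_j}{a+p_j}^{-1}.
\end{equation}

Next consider an order in which $\sigma$ is active but not innermost, because of an active exchange $(j,v',y')$. The elements $y'$ and $v'$ lie between $y$ and $v$, so they are outside $X$. Swapping them produces an order in $F_\sigma\cap E_j$, and so $j\in J$. In the new order, $v'\in A_j^*$ is the last element of $A^\sigma\cup A_j^*$, and $y'\in B_j^*$ is the first element of $B^\sigma\cup B_j^*$. For fixed $j$, the swap is therefore injective. Given $F_\sigma\cap E_j$, the probability that these last and first elements lie in $A_j^*$ and $B_j^*$ is $\frac{p_j}{a+p_j}\cdot\frac{q_j}{b+q_j}$.

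By (\ref{cond}), the probability given $F_\sigma$ that $Z$ fails or $\sigma$ is not innermost is thus at most $\sum_{j\in J}\binom{p_j+q_j}{p_j}^{-1}g(p_j,q_j)$, where
\[
g(p,q)=\frac{\binom na\binom{p+q}p}{\binom{n+p+q}{a+p}}\left(1+\frac{pq}{(a+p)(b+q)}\right).
\]
In view of (\ref{residual}), it remains to show that $g(p,q)\le1-\frac a{2n}$ whenever $p<a$, $q<b$ and $(p,q)\ne(0,0)$.

If $p=0$, then $g(p,q)\le g(0,1)=\frac{b+1}{n+1}=1-\frac a{n+1}$. If $q=0$, then $g(p,q)\le g(1,0)=\frac{a+1}{n+1}\le\frac{b+1}{n+1}$. Both bounds suffice. Now let $p,q\ge1$, so that $a,b\ge2$. Three consecutive terms of Vandermonde's identity give
\[
\frac{\binom{n+p+q}{a+p}}{\binom na\binom{p+q}p}\ge1+\frac{bp}{(a+1)(q+1)}+\frac{aq}{(b+1)(p+1)} .
\]
The last two terms have product at least $(\frac23)^2(\frac12)^2=\frac19$, so their sum is at least $\frac23$. Hence $g(p,q)\le\frac35\cdot\frac54=\frac34\le1-\frac a{2n}$.
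\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Let $\Delta$ be the number of missing exchanges. By Lemmas~\ref{two} and~\ref{loss},
\[
\Delta\cdot\frac1{abN}\cdot\frac a{2n}\le\sum_\sigma\Pr(Z\text{ occurs and }\sigma\text{ is innermost})\le\frac{2d}N .
\]
Thus
\begin{equation}\label{delta}
\Delta\le4nbd .
\end{equation}

For an $n$-set $X$, let $\mathcal A_X=\{A_i:A_i\cup B_i=X\}$ and $m_X=|\mathcal A_X|$. The missing exchanges of these pairs correspond to the edges leaving $\mathcal A_X$ in the Johnson graph on $\binom Xa$. This graph is connected, and its smallest positive Laplacian eigenvalue is $n$ (see \cite{BH}). So at least $nm_X(1-m_X/N)$ edges leave $\mathcal A_X$. With $M=\max_Xm_X$, we obtain
\[
\Delta\ge n\sum_Xm_X\Big(1-\frac{m_X}N\Big)\ge nm\Big(1-\frac MN\Big)\ge n(m-M).
\]
By (\ref{delta}), $m-M\le4bd$.
\end{proof}

Finally, we show that the factor $4b$ is optimal up to $O(\sqrt a)$.

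\begin{proposition}\label{sharp}
Let $1\le a\le b$ and $b\ge2$. There is a system as in Theorem~\ref{stab} with $d=O(\sqrt a\,N/b)$ such that, for every set $X$, we have $A_i\cup B_i\ne X$ for $\Omega(N)$ indices $i$. The implied constants are absolute.
\end{proposition}

\begin{proof}
Let $|Y|=n-1$, let $w,w'$ be two further points, and let $\mathcal S\subseteq\binom Ya$. For $A\in\binom Ya$, put $w_A=w$ if $A\in\mathcal S$ and $w_A=w'$ otherwise, and take the pair $(A,(Y\setminus A)\cup\{w_A\})$. For $D\in\binom Y{a-1}$, if $w_A$ has the same value $w_D$ for all $A\supset D$, take the pair $(D\cup\{w_D\},Y\setminus D)$ as well. A cross intersection avoids $Y$ only in the case $D\subset A$, and then it contains $w_D=w_A$. So this is a $0$-system, and $d$ is the number of omitted sets $D$.

Fix $Y_1\subset Y$ of size $\lfloor|Y|/2\rfloor$, and let $\mathcal S=\{A:|A\cap Y_1|>k\}$. For a random $A$, the variable $|A\cap Y_1|$ is hypergeometric with variance $\Theta(a)$. We can therefore choose $k$ so that both $\mathcal S$ and its complement contain a constant proportion of the $\binom{n-1}a\ge N/2$ sets. So each of the unions $Y\cup\{w\}$ and $Y\cup\{w'\}$ occurs $\Omega(N)$ times. An omitted set $D$ satisfies $|D\cap Y_1|=k$. The standard bound on the atoms of a hypergeometric distribution gives $d=O\big(\binom{n-1}{a-1}/\sqrt a\big)=O(\sqrt a\,N/b)$.
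\end{proof}

\section{Conclusion}

We have determined the extremal set systems for F\"uredi's theorem, for its weighted form, and for the hemi-bundled theorem with $a<b$. For subspaces, we have reduced the same questions to complete systems. We have also shown that Bollob\'as' theorem is stable. Three problems remain.

First, Theorem~\ref{stab} and Proposition~\ref{sharp} differ by a factor of order $\sqrt a$. Our proof counts the edges leaving a family in the Johnson graph, and we expect that a count of boundary vertices gives the true answer.

\begin{conjecture}
There is an absolute constant $C$ such that Theorem~\ref{stab} holds with $Cbd/\sqrt a$ in place of $4bd$.
\end{conjecture}

Second, we have no stability theorem for $t>0$ or for subspaces. The proof of Theorem~\ref{stab} relies on the disjointness of the events $E_i$, while the proof of Proposition~\ref{span} needs the $\bar\alpha_i$ to form a whole basis.

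Third, we have not classified the complete systems. By (\ref{diag}), they correspond to the bases of $\ext^a\F^{a+b}$ such that both the basis and its dual consist of decomposable vectors. Already for $a=b=2$, they include Schl\"afli's double six of lines on a cubic surface \cite{Sch} as well as the systems of Proposition~\ref{exotic}. It would be interesting to describe them all for $a=2$.

\begin{thebibliography}{99}

\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{BH} A. E. Brouwer and W. H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.

\bibitem{BGW} D. Bulavka, F. Gandini and R. Woodroofe, A Hilton--Milner theorem for exterior algebras, arXiv preprint, 2024.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

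\bibitem{Fur} Z. F\"uredi, Geometrical solution of an intersection problem for two hypergraphs, \emph{European J. Combin.} 5 (1984), 133--136.

\bibitem{Ger} D. Gerbner, B. Keszegh, A. Methuku, D. T. Nagy, B. Patk\'os, C. Tompkins and C. Xiao, Set systems related to a house allocation problem, \emph{Discrete Math.} 343 (2020).

\bibitem{HW} Z. Huang and S. Wang, F\"uredi's conjecture and a sharp strengthening, arXiv:2609.11742.

\bibitem{IKLLS} E. Iarovikova, A. Kupavskii, H. Liu, I. Lobatskii and Y. Shubin, Ground sets of intersecting set-pair systems and maximal intersecting families, arXiv:2611.36499.

\bibitem{Kat} G. O. H. Katona, Solution of a problem of A. Ehrenfeucht and J. Mycielski, \emph{J. Combin. Theory Ser. A} 17 (1974), 265--266.

\bibitem{Lov} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{Sch} L. Schl\"afli, An attempt to determine the twenty-seven lines upon a surface of the third order, \emph{Quart. J. Pure Appl. Math.} 2 (1858).

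\bibitem{SW} A. Scott and E. Wilmer, Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem, \emph{J. London Math. Soc.} 104 (2021), 1812--1839.

\bibitem{Yu} W. Yu, X. Kong, Y. Xi, X. Zhang and G. Ge, Bollob\'as-type theorems for hemi-bundled two families, \emph{European J. Combin.} 100 (2022); arXiv:1911.07011.

\end{thebibliography}

\end{document}
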